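\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb C}
\newcommand{\act}{\triangleright}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Quantum folding from two Serre relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berenstein and Greenstein that the pair $(\lie{so}_{2n+2},\lie{sp}_{2n})$ has a tame liftable quantum folding with uberalgebra $S_q(V\otimes V)\rtimes U_q^+(\lie{sl}_n)$. The operator defining $S_q(V\otimes V)$ is conjugate to a ratio of two commuting Hecke operators. It follows that the relations of this algebra are generated over $U_q(\lie{sl}_n)$ by two $q$-commutators. In both $U_q(\lie{so}_{2n+2})$ and $U_q(\lie{sp}_{2n})$ these become braid group translates of the two Serre relations of $U_q^+(\lie{sl}_3)$. No computer calculation is needed.
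\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Classically, the fixed points of the diagram involution $\sigma$ of $\lie{so}_{2n+2}$ form the Lie algebra $\lie{so}_{2n+1}$. For quantum groups its place is taken by the Langlands dual $\lie{sp}_{2n}$. Indeed, put
$$A=U_q^+(\lie{sp}_{2n}),\qquad B=U_q^+(\lie{so}_{2n+2}).$$
Then the canonical basis of $A$ is indexed by the $\sigma$-fixed elements of that of $B$ \cite[\S14.4]{Lus}. Berenstein and Greenstein \cite{BG} related the multiplications in $A$ and $B$ through a third algebra which maps to both. The purpose of this paper is to prove their theorem in a simpler way.

We first recall their terminology. The ground field is $\kk=\CC(q)$. We write $\kk_0$ for the ring of rational functions without a pole at $q=1$, and set $h=q-q^{-1}$ and $[a,b]_v=ab-vba$.

\begin{definition}\label{def:pbw}
Let $C$ be an algebra generated by a totally ordered set $\cX$. It is \emph{sub-PBW} (respectively, \emph{PBW}) if the ordered monomials in $\cX$ span it (respectively, form a basis). An \emph{uberalgebra} of a sub-PBW algebra $C$ is a PBW algebra on the same ordered set $\cX$ which maps onto $C$ identically on $\cX$.

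Let $C_d$ be the span of the products of at most $d$ generators, and let $d_0$ be the least $d$ such that $X'X\in C_d$ for all $X<X'$ in $\cX$. The sub-PBW algebra $C$ is \emph{tame} if the ordered monomials lying in $C_{d_0}$ are linearly independent.
\end{definition}

\begin{definition}\label{def:lift}
A \emph{quantum folding} is an injective linear map $\iota:A\to B^\sigma$. Write $\langle A\rangle_\iota$ for the subalgebra generated by its image, and suppose that $A$ is PBW on $X_A$. Then $\iota$ is \emph{liftable} if the following hold.
\begin{enumerate}[(a)]
\item $\iota$ takes each ordered monomial in $X_A$ to the same monomial in $\iota(X_A)$.
\item $\langle A\rangle_\iota$ is sub-PBW on $\iota(X_A)\cup Z_0$, for a finite set $Z_0\subset\langle A\rangle_\iota$ and an order extending that of $X_A$.
\item This sub-PBW algebra has an uberalgebra $U(\iota)$ with a surjective homomorphism $\mu:U(\iota)\to A$ which kills $Z_0$ and sends $\iota(X)$ to $X$ for $X\in X_A$.
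\end{enumerate}
It is \emph{tame liftable} if, moreover, the algebra in (b) is tame.
\end{definition}

Let $V$ be the vector representation of $U_q(\lie{sl}_n)$, with standard basis $v_1,\dots,v_n$, and put $X_{ij}=v_i\otimes v_j$. The normalized braiding $R$ of $V\otimes V$ is
\begin{equation}\label{eq:R}
R(X_{ii})=q^{-1}X_{ii},\quad R(X_{ij})=X_{ji},\quad R(X_{ji})=X_{ij}-hX_{ji}\qquad(i<j).
\end{equation}
Let $\Psi_i$ denote $R$ acting in the factors $i,i+1$ of a tensor power of $V$. Following \cite{BG}, define an operator on $V^{\otimes4}=(V\otimes V)^{\otimes 2}$ by
\begin{equation}\label{eq:Psi}
\Psi=\Psi_2\Psi_1\Psi_3\Psi_2+h(\Psi_1\Psi_2\Psi_1+\Psi_1\Psi_3\Psi_2)+h^2\Psi_1\Psi_2 .
\end{equation}
Call a basis of $V\otimes V$ \emph{regular} if, after its vectors are suitably rescaled, the corresponding matrix of $\Psi$ has entries in $\kk_0$ and becomes the flip of the two factors $V\otimes V$ at $q=1$. The basis $\{X_{ij}\}$ is regular. Hence so is its transform by any matrix in $GL_{n^2}(\kk_0)$.

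Our main result is a new proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.8]{BG}}]\label{th:main}
For every $n\ge3$ there is a tame liftable quantum folding $\iota:U_q^+(\lie{sp}_{2n})\hookrightarrow U_q^+(\lie{so}_{2n+2})$ with
$$U(\iota)\cong S_q(V\otimes V)\rtimes U_q^+(\lie{sl}_n).$$
Here:
\begin{enumerate}[{\rm(i)}]
\item $S_q(V\otimes V)$ is the quadratic algebra $T(V\otimes V)/\langle(\Psi-1)(V^{\otimes4})\rangle$;
\item the natural action on $V\otimes V$ makes it a $U_q(\lie{sl}_n)$-module algebra;
\item it is PBW on every regular basis of $V\otimes V$, taken in any order.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{BG} part (iii) is worded for any ordered basis. It is derived there from the hypothesis that $\Psi$ specializes to the flip, which depends on the basis, and the word ``regular'' records that hypothesis. For arbitrary bases over $\CC(q)$ the assertion is false (Example~\ref{ex:basis}). The uniqueness of $U(\iota)$ is treated in Proposition~\ref{pr:unique}.
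\end{remark}

Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}. The proof rests on the following description of the relations.

\begin{proposition}\label{pr:two}
Let $n\ge3$, and put $a=n-2$, $b=n-1$.
\begin{enumerate}[{\rm(i)}]
\item $\Psi=\Psi_2^{-1}(\Psi_1\Psi_3^{-1})\Psi_2$.
\item The $U_q(\lie{sl}_n)$-module $(\Psi-1)(V^{\otimes4})$ is generated by
$$\rho_1=X_{na}\otimes X_{nb}-qX_{nb}\otimes X_{na},\qquad
\rho_2=X_{ba}\otimes X_{na}-qX_{na}\otimes X_{ba}.$$
\end{enumerate}
\end{proposition}

Part (i) leads quickly to the PBW property. By part (ii), an equivariant map from $V\otimes V$ to a module algebra extends to $S_q(V\otimes V)$ as soon as two pairs of elements $q$-commute. One argument checks this for $\lie{sp}_{2n}$ and $\lie{so}_{2n+2}$ together (Proposition~\ref{pr:hom}). The remaining assertions are read off at $q=1$.

The only earlier proof of Theorem~\ref{th:main} known to us is the one in \cite{BG}. It studies $\Psi$ in Gelfand models of the Hecke algebras of $S_4$ and $S_6$, and obtains flatness from Nichols algebras and quadratic duality. It then lists all relations of $S_q(V\otimes V)$, establishes a Serre-like presentation of the cross product, and verifies that presentation in $B$. The last two steps are partly done by computer. We use none of these steps and no result of \cite{BG}, although the objects we construct, and the use of specialization to compare dimensions, come from that paper. Its further results, such as the Serre-like presentation and the braid group action, are not reproved here.

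Several of our tools are borrowed. The product in Proposition~\ref{pr:two}(i) has the shape of the $R$-matrix of the twisted tensor square of Reshetikhin and Semenov-Tian-Shansky \cite{RS}; see \cite{BGL} for higher tensor powers. Donin and Mudrov \cite{DM,Mud} used this twist to pass from the quantum matrices of \cite{FRT} to reflection equation algebras, and Lemma~\ref{le:unshuffle} is an elementary form of the same idea. The operator $P$ in Section~\ref{ss:pbw} is the usual averaging operator for Hecke algebras (cf.\ \cite[Chapter 7]{GP}). A different comparison of $A$ with $B^\sigma$, through a quotient in positive characteristic, is given in \cite{SZ}.

\section{General facts on quantum groups and module algebras}

\subsection{Quantized enveloping algebras}\label{ss:facts}
Let $\lie g$ be $\lie{sp}_{2n}$ or $\lie{so}_{2n+2}$. In both cases $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ and $q_i=q$ for $i<n$. For $\lie{sp}_{2n}$ we have $\alpha_n=2\varepsilon_n$ and $q_n=q^2$. For $\lie{so}_{2n+2}$ we have $\alpha_n=\varepsilon_n-\varepsilon_{n+1}$, $\alpha_{n+1}=\varepsilon_n+\varepsilon_{n+1}$ and $q_n=q_{n+1}=q$, and $\sigma$ exchanges the nodes $n$ and $n+1$. Put $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$. The coproduct of $U_q(\lie g)$ is
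$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\quad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\quad \Delta K_i=K_i\otimes K_i .$$
The generators with $i<n$ generate the Hopf subalgebra $H=U_q(\lie{sl}_n)$, and we write $H^+=U_q^+(\lie{sl}_n)$. We use three textbook facts.

\begin{enumerate}[(F1)]
\item Let $u\ne0$ be a vector of an $H$-module with $F_iu=0$, $K_iu=q^{-m_i}u$ and $E_i^{m_i+1}u=0$ for all $i<n$, where the $m_i$ are non-negative integers. Then $Hu$ is the simple finite-dimensional module with this lowest weight \cite[Theorem 5.15]{Jan}.

\item Lusztig's automorphisms $T_i=T'_{i,-1}$ of $U_q(\lie g)$ satisfy the braid relations. One has $T_i(E_j)=E_j$ if $a_{ij}=0$, and $T_i(E_j)=[E_j,E_i]_{q_i^{-1}}$ if $a_{ij}=-1$. If $w(\alpha_i)=\alpha_j$, then $T_w(E_i)=E_j$. See \cite[\S\S37.1, 39.4]{Lus} and \cite[Proposition 8.20]{Jan}; our $T_i$ are the inverses of those in \cite{Jan}.

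\item The $\kk_0$-subalgebra $U^+_{\kk_0}\subset U_q^+(\lie g)$ generated by the $E_i$ has free weight components of finite rank, and $E_i\mapsto e_i$ induces an isomorphism $U^+_{\kk_0}/(q-1)U^+_{\kk_0}\cong U(\lie g_+)$. The same holds for $\lie{sl}_n$. See \cite[\S33.1]{Lus} or \cite[\S3.4]{HK}.
\end{enumerate}

We write $\bar u\in U(\lie g_+)$ for the specialization of $u\in U^+_{\kk_0}$. By (F3), weight vectors whose specializations are linearly independent (respectively, form a basis) have the same property in $U_q^+(\lie g)$. Also $U_q^+(\lie g)$ is a domain, since $U(\lie g_+)$ is.

\subsection{Adjoint action and cross products}
The adjoint action $u\act c=u_{(1)}cS(u_{(2)})$ makes $U_q(\lie g)$ an $H$-module algebra. Explicitly,
$$K_i\act c=K_icK_i^{-1},\quad E_i\act c=E_ic-(K_i\act c)E_i,\quad F_i\act c=(F_ic-cF_i)K_i .$$
The operator $E_i\act$ preserves $U^+_{\kk_0}$ and specializes to $\ad e_i$. The Serre relations read $E_i^{1-a_{ij}}\act E_j=0$. Hence (F1) applies to the vector $E_r$ for each node $r\ge n$.

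For an $H$-module algebra $D$, the cross product $D\rtimes H^+$ is the space $D\otimes H^+$, with $D$ and $H^+$ as subalgebras and with
\begin{equation}\label{eq:cross}
E_i\,c=E_i\act c+(K_i\act c)E_i,\qquad c\in D,\ i<n .
\end{equation}
The same identity holds in $U_q(\lie g)$. So every homomorphism of $H$-module algebras $D\to U_q(\lie g)$ extends to an algebra homomorphism $D\rtimes H^+\to U_q(\lie g)$ which is the identity on $H^+$.

\subsection{The module $V\otimes V$}\label{ss:VV}
The action on $V$ is
$$E_iv_j=\delta_{i+1,j}v_i,\qquad F_iv_j=\delta_{ij}v_{i+1},\qquad K_iv_j=q^{\delta_{ij}-\delta_{i+1,j}}v_j .$$
The operators $\Psi_i$ commute with $H$, satisfy the braid relations, and obey $\Psi_i^2=1-h\Psi_i$ \cite{Jim}. The eigenspaces of $R$ are the following two simple modules.
\begin{itemize}
\item $S^2_qV$, with eigenvalue $q^{-1}$, is spanned by the $X_{ii}$ and the $Y_{ij}=X_{ij}+q^{-1}X_{ji}$, $i<j$. Its lowest and highest vectors are $X_{nn}$ and $X_{11}$.
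\item $\Lambda^2_qV$, with eigenvalue $-q$, is spanned by the $Z_{ij}=X_{ij}-qX_{ji}$, $i<j$. Its lowest and highest vectors are $Z_{n-1,n}$ and $Z_{12}$.
\end{itemize}
The coproduct gives
\begin{gather}
E_{n-1}\act X_{nn}=Y_{n-1,n}=Z_{n-1,n}+(q+q^{-1})X_{n,n-1},\label{eq:act1}\\
E_{i-1}\act X_{ji}=X_{j,i-1}\quad(1<i<j),\qquad E_{j-1}\act X_{ji}=X_{j-1,i}\quad(i<j).\label{eq:act2}
\end{gather}
By \eqref{eq:act1}, the $H^+$-submodule generated by $X_{nn}$ and $X_{n,n-1}$ contains both lowest vectors. It is therefore all of $V\otimes V$.

\section{Folding $(\lie{so}_{2n+2},\lie{sp}_{2n})$ and proof of Theorem~\ref{th:main}}\label{sec:proof}

Define $S_q(V\otimes V)$ by part (i) of the theorem. Since $\Psi$ commutes with $H$, the ideal of relations is an $H$-submodule, and part (ii) follows. Put
$$\mathcal U=S_q(V\otimes V)\rtimes H^+ .$$
Throughout this section $a=n-2$ and $b=n-1$.

\subsection{Relations of $S_q(V\otimes V)$}

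\begin{proof}[Proof of Proposition~\ref{pr:two}]
Since $\Psi_i^{-1}=\Psi_i+h$, we have
$$\Psi_2^{-1}\Psi_1\Psi_3^{-1}\Psi_2=\Psi_2\Psi_1\Psi_3\Psi_2+h(\Psi_2\Psi_1\Psi_2+\Psi_1\Psi_3\Psi_2)+h^2\Psi_1\Psi_2 .$$
By the braid relation this is \eqref{eq:Psi}, which proves (i).

The operator $\Psi_1\Psi_3^{-1}$ is the identity on $S_q^2V\otimes S_q^2V$ and on $\Lambda_q^2V\otimes\Lambda_q^2V$. It acts by $-q^{-2}$ and $-q^2$ on the two mixed products. Therefore
\begin{equation}\label{eq:rel}
(\Psi-1)(V^{\otimes4})=\Psi_2^{-1}\big((S_q^2V\otimes\Lambda_q^2V)\oplus(\Lambda_q^2V\otimes S_q^2V)\big).
\end{equation}

Recall that a tensor product $M\otimes N$ of simple finite-dimensional modules is generated by $m\otimes m'$, where $m$ is a lowest and $m'$ a highest vector. Indeed, $F_i(m\otimes u)=m\otimes F_iu$, so the submodule generated contains $m\otimes N$. If it contains $p\otimes N$ for a weight vector $p$, then it contains $E_ip\otimes u=E_i(p\otimes u)-K_ip\otimes E_iu$ for all $u\in N$.

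The $E_i$ with $i\le n-2$ kill $X_{nn}$, and a product of them takes $Z_{ab}$ to $Z_{12}$. Hence $X_{nn}\otimes Z_{ab}$ generates $S_q^2V\otimes\Lambda_q^2V$. The $E_i$ with $i\le n-3$ kill $Z_{bn}$, and a product of them takes $X_{aa}$ to a non-zero multiple of $X_{11}$. Hence $Z_{bn}\otimes X_{aa}$ generates $\Lambda_q^2V\otimes S_q^2V$. Finally, $R^{-1}(v_j\otimes v_i)=v_i\otimes v_j$ for $i<j$, so
$$\Psi_2^{-1}(X_{nn}\otimes Z_{ab})=\rho_1,\qquad \Psi_2^{-1}(Z_{bn}\otimes X_{aa})=\rho_2 .$$
Now (ii) follows from \eqref{eq:rel}.
\end{proof}

\subsection{The PBW property}\label{ss:pbw}
Fix $d\ge2$. For $1\le k<d$ let $\Psi^{(k)}$ be $\Psi$ acting in the factors $k,k+1$ of $(V\otimes V)^{\otimes d}=V^{\otimes2d}$. For a permutation $w$, let $\Psi_w$ be the product of the $\Psi_i$ along a reduced word of $w$. Define $u\in S_{2d}$ by $u(2i-1)=i$ and $u(2i)=d+i$.

\begin{lemma}\label{le:unshuffle}
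$\Psi_u\Psi^{(k)}\Psi_u^{-1}=\Psi_k\Psi_{d+k}^{-1}$ for $1\le k<d$.
\end{lemma}

\begin{proof}
Put $w=us_{2k}$. Since $u(2k)>u(2k+1)$, we have $\Psi_u=\Psi_w\Psi_{2k}$. By Proposition~\ref{pr:two}(i), the left side of the claim equals $\Psi_w\Psi_{2k-1}\Psi_{2k+1}^{-1}\Psi_w^{-1}$.

The permutation $w$ sends $2k-1,\,2k,\,2k+1,\,2k+2$ to $k,\,k+1,\,d+k,\,d+k+1$. Thus $ws_{2k-1}=s_kw$ and $ws_{2k+1}=s_{d+k}w$, and both have length $\ell(w)+1$. Hence $\Psi_w\Psi_{2k-1}=\Psi_k\Psi_w$ and $\Psi_w\Psi_{2k+1}=\Psi_{d+k}\Psi_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}{\rm(iii)}]
The component of degree $d$ of $S_q(V\otimes V)$ is $V^{\otimes2d}/J$, where $J=\sum_k\im(\Psi^{(k)}-1)$.

Take an ordered regular basis. Rescaling does not affect the PBW property, so we may assume that $\Psi$ specializes to the flip in this basis. Consider the ordered basis tensors of degree $d$, together with the vectors $(\Psi^{(k)}-1)t$ for all $k$ and all basis tensors $t$. Their coordinates lie in $\kk_0$, and at $q=1$ they span the whole tensor space. Hence they span it over $\kk$, and the ordered monomials span $V^{\otimes2d}/J$.

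It remains to show that $\dim V^{\otimes2d}/J\ge\dim S^d(\CC^n\otimes\CC^n)$. By Lemma~\ref{le:unshuffle},
$$\Psi_u(J)=\sum_k\im(\Psi_k-\Psi_{d+k}).$$
Let $P=\sum_{w\in S_d}\Psi_w\otimes\Psi_w$, acting on $V^{\otimes d}\otimes V^{\otimes d}$. Pairing $w$ with $ws_k$ shows that $P$ has the right factor $1+\Psi_k\Psi_{d+k}$. Commuting operators $s,t$ with $s^2=1-hs$ and $t^2=1-ht$ satisfy
$$(1+st)(s-t)=s-t+(1-hs)t-s(1-ht)=0 .$$
So $P$ kills $\Psi_u(J)$, and $\dim V^{\otimes2d}/J\ge\rank P\ge\rank P|_{q=1}$. But $P|_{q=1}$ is the symmetrizer for the diagonal action of $S_d$ on $(\CC^n)^{\otimes d}\otimes(\CC^n)^{\otimes d}$, whose rank is $\dim S^d(\CC^n\otimes\CC^n)$.
\end{proof}

\begin{remark}
Although we do not need them, the properties of $\Psi$ in \cite[Proposition 1.10]{BG} also follow. The braid equation comes from Lemma~\ref{le:unshuffle} with $d=3$. The equation $(\Psi-1)(\Psi+q^2)(\Psi+q^{-2})=0$ and the rank of $\Psi-1$ come from the eigenvalues found before \eqref{eq:rel}.
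\end{remark}

\subsection{The two homomorphisms}
Put $\tau=T_n$ if $\lie g=\lie{sp}_{2n}$, and $\tau=T_nT_{n+1}$ if $\lie g=\lie{so}_{2n+2}$.

\begin{proposition}\label{pr:hom}
Let $f:V\otimes V\to U_q(\lie g)$ be $H$-linear for the adjoint action, and suppose that $f(X_{nb})$ is a non-zero multiple of $\tau(E_b)$. Then $f$ extends to an algebra homomorphism $\mathcal U\to U_q(\lie g)$ which is the identity on $H^+$.
\end{proposition}

\begin{proof}
The extension of $f$ to $T(V\otimes V)$ is a homomorphism of $H$-module algebras. By Proposition~\ref{pr:two}(ii) and the observation after \eqref{eq:cross}, it suffices to show that it kills $\rho_1$ and $\rho_2$. These are homogeneous, so we may rescale $f$ to have $f(X_{nb})=\tau(E_b)$.

Let $\theta=\tau T_b\tau$. This is $T_w$ for the reduced word $w=s_ns_bs_n$ or $w=s_ns_{n+1}s_bs_ns_{n+1}$. In both cases $w$ is the reflection in $\varepsilon_{n-1}+\varepsilon_n$, so it fixes $\alpha_b$. By (F2),
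$$\tau(E_a)=E_a,\qquad \theta(E_b)=E_b,\qquad \theta(E_a)=\tau T_b(E_a)=\tau([E_a,E_b]_{q^{-1}}).$$
We have $K_a\act X_{nb}=q^{-1}X_{nb}$ and $K_b\act X_{na}=q^{-1}X_{na}$. Hence \eqref{eq:act2} gives
\begin{align*}
f(X_{na})&=E_a\act f(X_{nb})=[E_a,\tau(E_b)]_{q^{-1}}=\tau([E_a,E_b]_{q^{-1}})=\theta(E_a),\\
f(X_{ba})&=E_b\act f(X_{na})=[E_b,\theta(E_a)]_{q^{-1}}=\theta([E_b,E_a]_{q^{-1}}).
\end{align*}
Therefore
$$f(\rho_1)=\tau\big([[E_a,E_b]_{q^{-1}},E_b]_q\big),\qquad
f(\rho_2)=\theta\big([[E_b,E_a]_{q^{-1}},E_a]_q\big).$$
Both vanish by the Serre relations between $E_a$ and $E_b$.
\end{proof}

We now exhibit such a map $f$ in each case.

\smallskip
\emph{The case $\lie g=\lie{sp}_{2n}$.} By (F1), $H\act E_n\cong S_q^2V$. So there is an $H$-linear map $\mu$ on $V\otimes V$ with $\mu(X_{nn})=E_n$ and $\mu(\Lambda_q^2V)=0$. Its image $H^+\act E_n$ lies in $A$. By \eqref{eq:act1} and (F2),
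\begin{equation}\label{eq:mu}
(q+q^{-1})\mu(X_{nb})=E_b\act E_n=[E_b,E_n]_{q^{-2}}=\tau(E_b).
\end{equation}
Proposition~\ref{pr:hom} yields an algebra homomorphism $\mu:\mathcal U\to A$.

\smallskip
\emph{The case $\lie g=\lie{so}_{2n+2}$.} By (F1) there are $H$-linear maps $v_i\mapsto x_i$ and $v_i\mapsto y_i$ on $V$ with $x_n=E_n$ and $y_n=E_{n+1}$. Their images lie in $B$. Since $\sigma$ fixes $H$ pointwise, it exchanges $x_i$ and $y_i$.

Define $H$-linear maps $p,p'$ on $V\otimes V$ by $p(X_{ij})=x_iy_j$ and $p'(X_{ij})=y_ix_j$. They agree on $X_{nn}$, because $E_n$ and $E_{n+1}$ commute. Hence they agree on $S_q^2V$. Put
$$\hat\iota=h^{-1}(p\circ R^{-1}-q^{-1}p').$$
On $S_q^2V$ this map equals $p=p'$, and on $\Lambda_q^2V$ it equals $(p+p')/(1-q^2)$. So its values lie in $B^\sigma$. Explicitly, for $i<j$,
\begin{equation}\label{eq:iota}
\hat\iota(X_{ii})=x_iy_i,\qquad \hat\iota(Y_{ij})=x_iy_j+q^{-1}x_jy_i,\qquad \hat\iota(hX_{ji})=[x_i,y_j]_{q^{-1}} ,
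\end{equation}
the first formula holding for $i=n$ as well. Since $x_b=E_b\act E_n=T_n(E_b)$ and $T_n(E_{n+1})=E_{n+1}$, we get
$$\hat\iota(hX_{nb})=T_n([E_b,E_{n+1}]_{q^{-1}})=\tau(E_b).$$
Proposition~\ref{pr:hom} yields an algebra homomorphism $\hat\iota:\mathcal U\to B^\sigma$.

\subsection{Specialization at $q=1$}
Consider the sets
\begin{gather*}
\cL=\{X_{ji}:1\le i\le j\le n\},\qquad \cZ=\{Z_{ij}:1\le i<j\le n\},\\
\cE=\{(E_i\cdots E_{j-2})\act E_{j-1}:1\le i<j\le n\}\subset H^+ .
\end{gather*}
Order $\cX=\cL\cup\cZ\cup\cE$ in any way that puts $\cE$ last. The set $\cE$ specializes to a basis of $(\lie{sl}_n)_+$ consisting of root vectors, so $H^+$ is PBW on $\cE$ by (F3). The set $\cL\cup\cZ$ is a regular basis of $V\otimes V$. Hence $\mathcal U$ is PBW on $\cX$.

Grade $\mathcal U$ by giving $V\otimes V$ degree $1$ and $H^+$ degree $0$, and let $\mathcal U_{\le2}$ be the sum of the components of degree at most $2$. Let $\mathcal U'$ be the span of the ordered monomials in $\cL\cup\cE$.

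\begin{lemma}\label{le:spec}
\leavevmode
\begin{enumerate}[{\rm(i)}]
\item $\mu$ restricts to a bijection $\mathcal U'\to A$.
\item $\hat\iota$ is injective on $\mathcal U'$.
\item $\hat\iota$ is injective on $\mathcal U_{\le2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\mu(X_{nn})=E_n$. By \eqref{eq:act2} and \eqref{eq:mu}, every other element $\mu(X_{ji})$ with $i\le j$ specializes to
$$\tfrac12(\ad e_j\cdots\ad e_{n-1})(\ad e_i\cdots\ad e_{n-2})[e_{n-1},e_n].$$
Each bracket passes from a root to a root, so this is a non-zero root vector of weight $\varepsilon_i+\varepsilon_j$. Thus $\mu(\cL\cup\cE)$ specializes to a basis of $(\lie{sp}_{2n})_+$. Part (i) follows from (F3) and the classical PBW theorem.

Now let $\lie g=\lie{so}_{2n+2}$. The specializations $\bar x_i$ and $\bar y_i$ are non-zero root vectors of weights $\varepsilon_i-\varepsilon_{n+1}$ and $\varepsilon_i+\varepsilon_{n+1}$. For $i<j$, the bracket $z_{ij}=[\bar x_i,\bar y_j]$ is a non-zero root vector of weight $\varepsilon_i+\varepsilon_j$. Together with $\bar\cE$, these vectors form a basis of $\lie g_+$.

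In $\operatorname{gr}U(\lie g_+)=S(\lie g_+)$ put $m_{ij}=\bar x_i\bar y_j+\bar x_j\bar y_i$. The specializations of the three elements in \eqref{eq:iota} have leading symbols
$$\tfrac12m_{ii},\qquad m_{ij},\qquad z_{ij}.$$
The vectors $X_{ii}$, $Y_{ij}$, $hX_{ji}$ form a regular basis of $V\otimes V$, so $\mathcal U$ is PBW on these vectors and $\cE$. By (F3), a family of ordered monomials in them has linearly independent images under $\hat\iota$ whenever the corresponding commutative monomials in $m_{ij}$, $z_{ij}$ and $\bar\cE$ are linearly independent. Since the $m_{ii}$, the $z_{ij}$ and $\bar\cE$ are algebraically independent, this proves (ii).

For (iii) we must show that the monomials of degree at most $2$ in the $m_{ij}$, $i\le j$, are linearly independent. By homogeneity, and by squaring a linear relation, it suffices to treat a quadratic form $Q$ on symmetric matrices with $Q((m_{ij}))=0$. For $\xi,\eta\in\CC^n$ substitute $\bar x=\xi+\sqrt{-1}\,\eta$ and $\bar y=\frac12(\xi-\sqrt{-1}\,\eta)$. This gives $Q(\xi\xi^{t}+\eta\eta^{t})=0$ for all $\xi,\eta$. So the polarization of $Q$ vanishes on all pairs $(\xi\xi^t,\eta\eta^t)$. The matrices $\xi\xi^t$ span the symmetric matrices, whence $Q=0$.
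\end{proof}

\subsection{Liftability and tameness}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
By Lemma~\ref{le:spec}(i), $A$ is PBW on $X_A=\mu(\cL\cup\cE)$. Define
$$\iota=\hat\iota\circ(\mu|_{\mathcal U'})^{-1}:A\to B^\sigma,\qquad Z_0=\hat\iota(\cZ).$$
By Lemma~\ref{le:spec}(ii), $\iota$ is injective, so it is a quantum folding. It satisfies Definition~\ref{def:lift}(a) because $\mu$ and $\hat\iota$ are algebra homomorphisms.

The set $\cL\cup\cE$ contains $X_{nn}$, $X_{n,n-1}$ and $E_1,\dots,E_{n-1}$. It therefore generates $\mathcal U$, by \eqref{eq:cross} and the end of Section~\ref{ss:VV}. Hence $C:=\langle A\rangle_\iota$ equals $\hat\iota(\mathcal U)$, and in particular $Z_0\subset C$. By Lemma~\ref{le:spec}(iii), $\hat\iota$ identifies $\cX$ with $\iota(X_A)\cup Z_0$. So $C$ is sub-PBW on this set, and $\mathcal U$ is an uberalgebra of $C$. The homomorphism $\mu$ is onto, kills $\cZ$, and sends $\cL\cup\cE$ to $X_A$. This proves (b) and (c), with $U(\iota)=\mathcal U$.

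Finally, grade $B$ by giving $E_n$ degree $1$ and all other $E_i$ degree $0$. By \eqref{eq:iota}, $\hat\iota$ preserves degrees. Clearly $d_0\le2$, so $C_{d_0}$ lies in degrees at most $2$. An ordered monomial in $\hat\iota(\cX)$ is homogeneous, and it is non-zero because $B$ is a domain. If it lies in $C_{d_0}$, its degree is therefore at most $2$. Such monomials are linearly independent by Lemma~\ref{le:spec}(iii). Thus $\iota$ is tame.
\end{proof}

The same lemma shows that $\mathcal U$ can be recovered from $\langle A\rangle_\iota$.

\begin{proposition}\label{pr:unique}
Let $\mathcal W$ be an uberalgebra of $\langle A\rangle_\iota$ on $\cX$ in which every word of degree at most $2$ is a linear combination of ordered monomials of degree at most $2$. Then the identity map of $\cX$ extends to an isomorphism $\mathcal U\cong\mathcal W$.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:spec}(iii), the map $\mathcal W\to\langle A\rangle_\iota$ is injective on the span of the words of degree at most $2$. The algebra $\mathcal U$ is defined by the relations of $H^+$, the relations \eqref{eq:cross} with $c\in V\otimes V$, and the relations \eqref{eq:rel}. These have degrees $0$, $1$ and $2$. They hold in $\langle A\rangle_\iota$, hence in $\mathcal W$. The resulting homomorphism $\mathcal U\to\mathcal W$ takes a basis to a basis.
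\end{proof}

\appendix
\section{Two hypotheses that cannot be dropped in general}

\begin{example}\label{ex:basis}
Theorem~\ref{th:main}(iii) fails for some bases that degenerate at $q=1$. In $S_q(V\otimes V)$ let $s=X_{n,n-2}$ and $t=X_{n,n-1}$, so that $st=qts$ by the relation $\rho_1$. The vectors $u=s+t$ and $v=qs+t$ are linearly independent over $\CC(q)$, and
$$qu^2+v^2=(1+q)(qs^2+2q\,ts+t^2)=(1+q)\,uv .$$
So $S_q(V\otimes V)$ is not PBW on any ordered basis containing $u<v$.
\end{example}

\begin{example}
Lemma 1.5 of \cite{BG} states that a tame algebra has at most one uberalgebra. A bound on degrees, as in Proposition~\ref{pr:unique}, has to be understood there. Indeed, $\kk[x,y,z,t]/(z^3-t^3)$ is tame on $x<y<z<t$. One uberalgebra is the polynomial ring. Another is the non-commutative Ore extension in which $z$ and $t$ are central and $yx=xy+z^3-t^3$.
\end{example}

\end{document}
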